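\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\ind{\mathbf 1}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\let\phi=\varphi
\let\hat=\widehat

\title{\bf Characterization of the bounded composition operators on weighted Hardy spaces with regular weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We determine all the symbols $\phi$ for which $C_\phi$ is bounded on $H^2(\beta)$ in three cases: $\beta$ is log-convex; $\beta_n/(n+1)^s$ is log-concave for some $s>3$; $H^2(\beta)$ is invariant under the automorphisms of the disk. These cases include every radial Bergman space and every weight given by a logarithmico-exponential formula. In the first two, the criterion is an approximate Schwarz lemma on the disks of radii $\sqrt{\beta_n/\beta_{n-1}}$. In the third, it consists of two tests on Carleson boxes. For arbitrary decreasing weights, we solve the problem under a doubling condition on the symbol.
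\medskip

\noindent{\bf MSC 2020.} primary: 47B33; secondary: 30H10, 30H20
\smallskip

\noindent{\bf Key-words.} Carleson measure; composition operator; maximum modulus; slowly oscillating sequence; weighted Hardy space

\section{Introduction}

In this paper, a \emph{weight} is a sequence $\beta=(\beta_n)_{n\ge0}$ of positive numbers with $\lim\beta_n^{1/n}=1$. The space $H^2(\beta)$ consists of the analytic functions $f(z)=\sum\hat f(n)z^n$ on the unit disk $\D$ with
\[
\|f\|_\beta^2=\sum_{n=0}^\infty|\hat f(n)|^2\beta_n<\infty .
\]
A \emph{symbol} is a non-constant analytic map $\phi\colon\D\to\D$, and $C_\phi f=f\circ\phi$.

Given $\beta$ and $\phi$, is $C_\phi$ bounded on $H^2(\beta)$? This problem goes back to Deddens \cite[Question~36]{Shields}. Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza \cite{LLQR}, answering a question of Zorboska, found the weights for which the answer is positive for all $\phi$. They are the weights that are both \emph{essentially decreasing} ($\beta_m\le C\beta_n$ for $m\ge n$) and \emph{slowly oscillating} ($\beta_m\approx\beta_n$ for $n\le m\le2n$). These authors also proved that $H^2(\beta)$ is invariant under the automorphisms of $\D$ exactly when $\beta$ is slowly oscillating. Related questions on compactness and on $\ell^p$ norms are studied in \cite{CDS,CZ}.

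For all the other weights, it remains to say which symbols give bounded operators. As far as we know, this has been done only for special families.
\begin{itemize}
\item For Bergman spaces with a regular, rapidly decreasing radial density $G$, Kriete and MacCluer \cite{KM} showed that the boundedness of $G(|z|)/G(|\phi(z)|)$ is sufficient. They proved its necessity for $G(r)=\exp(-(1-r)^{-a})$, and Park \cite{Park} proved it for a class of smooth densities with conditions on $\Delta\log G$.
\item For spaces normed by a first derivative, there are criteria in terms of counting functions or Carleson measures \cite{KL,Mac,PP}.
\item For $\beta_n=(n+1)^s$ with $s>3$, it is enough that $\phi\in H^2(\beta)$, by a theorem of Choe, Koo and Smith \cite{CKS}. For weights of faster growth, partial results can be found in \cite{CM,MZZ}.
\end{itemize}

We solve the problem, for every symbol, for three classes of weights. Let $K_w$ be the reproducing kernel of $H^2(\beta)$, let $S_nf=\sum_{k\le n}\hat f(k)z^k$, and put
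\[
M(r,\psi)=\sup_{|z|<r}|\psi(z)|,\qquad r_n=\sqrt{\beta_n/\beta_{n-1}}\quad(n\ge1).
\]
Near the frequency $n$, the space $H^2(\beta)$ resembles the Hardy space of the disk $r_n\D$. The first two theorems say that $\phi$ must preserve this disk, up to an error $O(1/n)$.

Section~\ref{large} deals with large spaces. A weight is \emph{log-convex} if $(r_n)$ is non-decreasing, and \emph{log-concave} if $(r_n)$ is non-increasing.

\begin{theorem}\label{A}
Let $\beta$ be a log-convex weight and $\phi$ a symbol. Then the three conditions below are equivalent:
\begin{itemize}
\item[$1)$] $C_\phi$ is bounded on $H^2(\beta)$;
\item[$2)$] $\sup_{z\in\D}\|K_{\phi(z)}\|/\|K_z\|<\infty$;
\item[$3)$] $M(r_n,\phi)\le r_n+O(1/n)$.
\end{itemize}
\end{theorem}

Moment sequences are log-convex. So this settles the problem of Kriete and MacCluer for the Bergman space of an arbitrary radial measure, with no smoothness or decay assumption. In the same section we treat all essentially decreasing weights, under a doubling condition on the symbol (Theorem~\ref{rough}).

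In Section~\ref{small} we turn to small spaces. There $r_n>1$, and $\phi$ need not be defined on $r_n\D$. The criterion survives if $\phi$ is replaced by its Taylor polynomial.

\begin{theorem}\label{B}
Let $\beta$ be a weight such that $\beta_n/(n+1)^s$ is log-concave for some $s>3$. Then $C_\phi$ is bounded on $H^2(\beta)$ if and only if $\phi\in H^2(\beta)$ and
\begin{equation}\label{schwarz}
M(r_n,S_n\phi)\le r_n+O(1/n).
\end{equation}
\end{theorem}

Section~\ref{inv} covers all the automorphism invariant spaces, with no monotonicity or convexity. Write $\delta(z)=1-|z|$ and $\beta[t]=\beta_{\lfloor1/t\rfloor}$. For an arc $I\subseteq\T$ of normalized length $|I|$, let $S(I)=\{r\zeta:\zeta\in I,\ 1-|I|\le r<1\}$. Call an integer $N\ge1$ \emph{admissible} if $\beta_m\le C(m/n)^s\beta_n$ for some $s<2N$ and all $m\ge n\ge1$. When $\beta$ is slowly oscillating, every large $N$ is admissible. With $dA$ the area measure, set $d\omega=\beta[\delta]\,dA/\delta$ and
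\begin{equation}\label{munu}
\mu(E)=\int_{\phi^{-1}(E)}|\delta^N\phi^{(N)}|^2\,d\omega,\qquad
\nu(E)=\int_{\phi^{-1}(E)}|\delta\,\phi'|^{2N}\,d\omega .
\end{equation}

\begin{theorem}\label{C}
Let $\beta$ be slowly oscillating and $N$ admissible. Then $C_\phi$ is bounded on $H^2(\beta)$ if and only if $\phi\in H^2(\beta)$ and, for some $C$ and all arcs $I$,
\begin{gather}
\nu(S(I))\le C\,|I|^{2N+1}\beta[\,|I|\,],\label{test1}\\
\sum_{n=0}^\infty\frac{(n+1)^2}{\beta_n}\bigg|\int_{S(I)}w^n\,d\mu(w)\bigg|^2\le C\,\mu(S(I)).\label{test2}
\end{gather}
\end{theorem}

Thus only the two extreme terms of the chain rule for $(f\circ\phi)^{(N)}$ matter. Theorems~\ref{B} and~\ref{C} together cover the regular weights of El-Fallah, Nikolski and Zarrabi (see \cite[Section~2.2]{LLQR2}).

In Section~\ref{appl} we check that every weight given by a logarithmico-exponential formula falls under one of the three theorems. We also make the criterion explicit for $\beta_n=\exp(n^\alpha)$. For instance, when $0<\alpha\le1/2$, the operator $C_\phi$ is bounded if and only if $\phi\in H^2(\beta)$ and
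\[
|\phi'|\le1+C(1-|\phi|)^\alpha\quad\text{on }\T .
\]
Finally, we show that the restriction $s>3$ in Theorem~\ref{B} is sharp. We do not obtain a criterion when the weight and the symbol are both arbitrary.

\section{Notation and preliminary results}

We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ when $X\lesssim Y\lesssim X$. The constants may depend on the weight and on the symbol.

Put $\|f\|_{(r)}^2=\sum|\hat f(n)|^2r^{2n}$. After dilation, Littlewood's theorem \cite[Chapter~3]{CM} reads: if $M(r,\psi)\le R$ and $|\psi(0)|<R$, then
\begin{equation}\label{little}
\|f\circ\psi\|_{(r)}^2\le\frac{R+|\psi(0)|}{R-|\psi(0)|}\,\|f\|_{(R)}^2 .
\end{equation}
Kriete and MacCluer already used this inequality circle by circle. We will mostly apply it with $R=r\e^{a/n}$ and $\deg f\le\Lambda n$, in which case $\|f\|_{(R)}\le\e^{a\Lambda}\|f\|_{(r)}$.

The matrix of $C_\phi$ in the monomials is $(\hat{\phi^n}(m))_{m,n}$. For a matrix $T=(t_{m,n})$ and a positive sequence $w$, we denote by $\|T\|_w$ the norm of $(t_{m,n}\sqrt{w_m/w_n})$ on $\ell^2$.

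\begin{lemma}\label{far}
For every symbol $\phi$, there is an integer $\lambda\ge2$ such that any part of the matrix of $C_\phi$ contained in $\{n\ge\lambda m\}$ is Hilbert--Schmidt on $H^2(\beta)$, for every weight $\beta$.
\end{lemma}
\begin{proof}
Write $M(1/\e,\phi)=\e^{-2b}$, with $b>0$. By Cauchy's inequalities, $|\hat{\phi^n}(m)|\le\e^{m-2bn}\le\e^{-bn}$ for $m\le bn$. Moreover, $\sum_n\sum_{m\le n}\e^{-2bn}\beta_m/\beta_n<\infty$, because $\beta_n^{1/n}\to1$.
\end{proof}

We need two ways of changing the weight. The first is Kacnel'son's theorem (see \cite[Section~3]{LLQR} for a proof): \emph{a lower-triangular matrix which is bounded on $H^2$ is bounded on $H^2(\beta)$ whenever $\beta$ is non-increasing.} The second is a form of Peetre's theorem on interpolation functions \cite{Peetre}. We prove it with Schur multipliers, in the spirit of one of the proofs of Kacnel'son's theorem in \cite{LLQR}.

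\begin{lemma}\label{interp}
Let $w^0,w,w^1$ be positive sequences on a finite interval of integers, with $w/w^0$ and $w^1/w$ non-decreasing. Then $\|T\|_w\le C\max(\|T\|_{w^0},\|T\|_{w^1})$ for every matrix $T$ on this interval, where $C$ is absolute.
\end{lemma}
\begin{proof}
After conjugating $T$, we may take $w^0=1$. At the cost of absolute constants, we may also assume that $w_n=\e^{2u_n}$ and $w^1_n=\e^{2u_n+2v_n}$, where $u$ and $v$ are non-decreasing and integer-valued. Then $x=u_m-u_n$ and $y=v_m-v_n$ are both non-negative or both non-positive. In either case $\e^x=F(x,y)+G(x,y)\,\e^{x+y}$, where
\[
F=\e^{-|x|}-\e^{x+2y}\,\ind_{\{x,y\le0,\ (x,y)\ne(0,0)\}},\qquad
G=\e^{-|y|}-\e^{-2x-y}\,\ind_{\{x,y\ge0\}} .
\]
Both functions are Fourier transforms of finite measures on $\T^2$: their first terms come from a Poisson kernel, and their second terms are in $\ell^1(\mathbb Z^2)$. Multiplying the entries of a matrix by $\e^{i(\xi x+\eta y)}$ is a unitary conjugation. Hence multiplying them by $F(x,y)$ or $G(x,y)$ increases the norm by at most an absolute factor. We apply this to $(t_{m,n})$ and to $(t_{m,n}\e^{x+y})$ respectively.
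\end{proof}

\section{Boundedness on large spaces}\label{large}

\subsection{Sufficient condition}

\begin{proposition}\label{suff}
Let $\beta$ be a non-increasing weight. Suppose that there are $a\ge0$ and numbers $\tau_n\ge0$ tending to $0$ such that, for all large $n$,
\[
M(\e^{-\tau_n},\phi)\le\e^{-\tau_n+a/n}
\qquad\text{and}\qquad
\beta_k\,\e^{-2\tau_n(l-k)}\le\e^a\beta_l\quad(l\ge k\ge n).
\]
Then $C_\phi$ is bounded on $H^2(\beta)$.
\end{proposition}
\begin{proof}
Take $\lambda$ from Lemma~\ref{far}, and let $T_n$ be the compression of the matrix of $C_\phi$ to $[n,\lambda^2n]$. By \eqref{little}, the norms of $T_n$ for the sequences $w^0_l=\e^{-2\tau_nl}$ and $w^1_l=1$ remain bounded as $n\to\infty$. For $l\ge n$, set
\[
w_l=\max_{n\le k\le l}\beta_k\,\e^{-2\tau_n(l-k)} .
\]
Then $\beta_l\le w_l\le\e^a\beta_l$, and $w_{l+1}=\max(\e^{-2\tau_n}w_l,\beta_{l+1})$ lies between $\e^{-2\tau_n}w_l$ and $w_l$. Lemma~\ref{interp} gives $\sup_n\|T_n\|_\beta<\infty$.

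Cut the indices into the blocks $[0,\lambda)$ and $[\lambda^j,\lambda^{j+1})$, $j\ge1$. Write the matrix of $C_\phi$ as $U+D+L$, where $D$ is its block-tridiagonal part, $U$ lies above $D$ and $L$ lies below. Each of the three block diagonals of $D$ has uniformly bounded blocks, on $H^2$ and on $H^2(\beta)$. So $D$ is bounded on both spaces, and so is $U$, by Lemma~\ref{far}. Therefore $L$ is bounded on $H^2$, and then on $H^2(\beta)$ by Kacnel'son's theorem.
\end{proof}

\subsection{Necessary condition}

\begin{proof}[Proof of Theorem~\ref{A}]
Here $r_n$ increases to $1$, so $\beta$ is non-increasing. The implication $3)\Rightarrow1)$ is Proposition~\ref{suff} with $\e^{-\tau_n}=r_n$. The implication $1)\Rightarrow2)$ follows from $C_\phi^*K_z=K_{\phi(z)}$.

Assume $2)$, and let $\kappa$ be the supremum. Fix $n$ such that $q=M(r_n,\phi)/r_n>1$; in particular $r_n<1$. The numbers $c_k=r_n^{2k}/\beta_k$ satisfy $c_k/c_{k-1}=r_n^2/r_k^2\ge1$ for $1\le k\le n$. Hence $\sum_{k\ge n/2}c_k\ge\frac12\sum_kc_k$. At a point of the circle $|z|=r_n$ where $|\phi|$ is maximal, we get
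\[
\kappa^2\ge\frac{\sum_kc_kq^{2k}}{\sum_kc_k}\ge\frac{q^n}2 .
\]
Thus $q\le1+O(1/n)$, which is $3)$.
\end{proof}

\subsection{Weights without convexity}

For $t>0$, put $\eps(t)=t+\log M(\e^{-t},\phi)$. This function is convex by the three circles theorem, and $\eps(0+)\le0$. If it is positive, then $\eps(t)/t$ is non-decreasing. In that case the equation
\[
\eps(1/d_n)=1/n
\]
defines a sequence $(d_n)_{n\ge1}$ which increases to infinity. It is the scale on which the weight has to be almost constant.

\begin{theorem}\label{rough}
Let $\beta$ be an essentially decreasing weight.
\begin{itemize}
\item[$1)$] If $\eps(t_0)\le0$ for some $t_0>0$, then $C_\phi$ is bounded on $H^2(\beta)$.
\item[$2)$] Suppose that $\eps>0$ and that $\eps(2t)\lesssim\eps(t)$ near $0$. Then $C_\phi$ is bounded on $H^2(\beta)$ if and only if, for some $C>1$,
\begin{equation}\label{osc}
\beta_n\le C\beta_m\quad\text{whenever }n\le m\le n+d_n .
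\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
Replacing $\beta_n$ by $\sup_{m\ge n}\beta_m$, we assume that $\beta$ is non-increasing.

$1)$ By convexity, $\eps\le0$ on $(0,t_0]$. If $\eps$ vanishes on this interval, the maximum principle for $\phi(z)/z$ shows that $\phi$ is a rotation. Otherwise $\eps(t)<0$ for some $t$, and $|\hat{\phi^n}(m)|\le\e^{n\eps(t)}$ for $m\le n$. The upper-triangular part of the matrix is then Hilbert--Schmidt on $H^2$ and on $H^2(\beta)$. Kacnel'son's theorem applies to the remaining part.

$2)$ Assume \eqref{osc}. Iteration gives $\beta_k\le C^{1+2(l-k)/d_n}\beta_l$ for $l\ge k\ge n$, as soon as $d_n\ge1$. With $\tau_n=(\log C)/d_n$, the doubling condition gives $\eps(\tau_n)\lesssim1/n$. So Proposition~\ref{suff} applies.

Conversely, let $C_\phi$ be bounded. Fix $a\ge1$, to be chosen below, and put $\tau=a/d_n$ with $n$ large. Then $n\eps(\tau)\ge a$ and $n\eps(2\tau)\le b$, where $b\ge a$ depends on $a$ but not on $n$. Choose $z_0$ with $|z_0|=\e^{-\tau}$ such that $w=\phi(z_0)$ has modulus $\e^{-\tau+\eps(\tau)}$. Let
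\[
f(z)=z^n\,\frac{\sqrt{1-|w|^2}}{1-\bar wz},\qquad F=f\circ\phi .
\]
We have $\|f\|_{(1)}=1$ and $\|f\|_\beta^2\le\beta_n$. Since $1-|w|^2\le2\tau$, and by \eqref{little},
\[
|F(z_0)|\ge\frac{\e^{a-n\tau}}{\sqrt{2\tau}},\qquad
\|F\|_{(1)}\le C_0,\qquad
\|F\|_{(\e^{-2\tau})}\le C_0\,\e^{b-2n\tau},
\]
where $C_0$ depends only on $\phi(0)$. Put $X^2=\sum_{k\le n-1/\tau}|\hat F(k)|^2$. Split the sum $\sum|\hat F(k)|\e^{-k\tau}$, which dominates $|F(z_0)|$, into the ranges $k>n-1/\tau$, $k\le n-b/\tau$, and the range in between. Apply the Cauchy--Schwarz inequality with $\|F\|_{(1)}$, $\|F\|_{(\e^{-2\tau})}$ and $X$ respectively. After division by $\e^{-n\tau}\tau^{-1/2}$, this gives
\[
\e^a\le C_1(1+1+\e^bX),
\]
where $C_1\ge1$ depends only on $\phi(0)$. We choose $\e^a=3C_1$, so that $X\ge\e^{-b}$. As $\beta$ is non-increasing,
\[
\beta_{\lfloor n-d_n/a\rfloor}\le\e^{2b}\|F\|_\beta^2\le\e^{2b}\|C_\phi\|^2\beta_n
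\]
for all large $n$. Start now from $m\in[n,n+d_n]$. Since $(d_k)$ increases, at most $\lceil a\rceil$ applications of this inequality lead to an index not exceeding $n$. This proves \eqref{osc}.
\end{proof}

\noindent{\bf Remarks.} 1) For an automorphism other than a rotation, $d_n\approx n$, and \eqref{osc} is the slow oscillation found in \cite{LLQR}. For $\phi(z)=z+c(1-z)^p$, with $1<p\le2$ and $0<c\le1/p$, the Taylor coefficients are non-negative. Hence $M(r,\phi)=\phi(r)$ and $d_n\approx n^{1/p}$.

2) The kernel test of Theorem~\ref{A} is not sufficient for all non-increasing weights. Take $p=2$ above. As in \cite{LLQR}, let $\beta_0=\beta_1=1$ and $\beta_n=1/k!$ for $k!<n\le(k+1)!$. Then \eqref{osc} fails. But $g(t)=\log\|K_{\e^{-t}}\|$ is convex, non-negative and $O(\log(1/t))$. So $g(t-\eps(t))-g(t)\le2\eps(t)g(t/2)/t$, which tends to $0$ with $t$.

\section{Boundedness on small spaces}\label{small}

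In this section we prove Theorem~\ref{B}. Write $\beta_n=(n+1)^s\gamma_n$, with $\gamma_0=1$ after normalization. The numbers $\rho_n=\sqrt{\gamma_n/\gamma_{n-1}}$ decrease to $1$. Consequently $\gamma$ is non-decreasing, $\gamma_{k+l}\le\gamma_k\gamma_l$, and $\rho_n^{2k}\le\gamma_k$ for $k\le n$.

The condition $\phi\in H^2(\beta)$ is clearly necessary, and we assume it from now on. Since $s>3$, the Cauchy--Schwarz inequality gives
\[
B:=1+\sum_kk\,|\hat\phi(k)|\sqrt{\gamma_k}<\infty .
\]
Put $\phi_n=S_n\phi$. The properties of $\gamma$ yield
\begin{gather}
|z\phi_n'(z)|\le B\quad\text{for }|z|\le\rho_n,\label{der}\\
M(1,\phi_n)\le1+B/n,\qquad\|(\phi-\phi_n)g\|_\gamma\le(B/n)\,\|g\|_\gamma .\label{tail}
\end{gather}
We have $r_n=\rho_n(1+1/n)^{s/2}$, so $|z\phi_n'(z)|\le\e^{s/2}B$ for $|z|\le r_n$. Hence \eqref{schwarz} is equivalent to
\begin{equation}\label{schwarz2}
M(\rho_n,\phi_n)\le\rho_n+O(1/n).
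\end{equation}

\subsection{Necessary condition}

\begin{proposition}
If $C_\phi$ is bounded on $H^2(\beta)$, then \eqref{schwarz2} holds.
\end{proposition}
\begin{proof}
Fix $n\ge2B$ and write $\rho=\rho_n$. This time we use Lemma~\ref{interp} with $\beta$ as an endpoint. On $[0,n]$, the sequences $\rho^{2k}$ and $\beta_k/\rho^{2k}$ are non-decreasing, and $C_\phi$ is bounded on $H^2$ and on $H^2(\beta)$. So there is $K$, independent of $n$, such that
\[
\|S_n(f\circ\phi_n)\|_{(\rho)}=\|S_n(f\circ\phi)\|_{(\rho)}\le K\|f\|_{(\rho)}\qquad(\deg f\le n).
\]

We now remove $S_n$. Let $p=\lfloor n/(2B)\rfloor$, and let $X$ be the norm, for $\|\cdot\|_{(\rho)}$, of the map $f\mapsto F=f\circ\phi_n$ on the polynomials of degree at most $p$. By \eqref{der},
\[
\|F-S_nF\|_{(\rho)}\le\frac1n\|zF'\|_{(\rho)}\le\frac Bn\|f'\circ\phi_n\|_{(\rho)}\le\frac{Bp}nX\|f\|_{(\rho)}\le\frac X2\|f\|_{(\rho)} .
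\]
Thus $X\le K+X/2$, that is, $X\le2K$.

Let $z_0$ be a point of the circle $|z|=\rho$ where $|\phi_n|$ is maximal. Put $z_1=\e^{-1/n}z_0$ and $w=\phi_n(z_1)$. By \eqref{der}, $M(\rho,\phi_n)\le|w|+B/n$. For $\deg f\le p$,
\[
|f(w)|^2=|F(z_1)|^2\le\frac{\|F\|_{(\rho)}^2}{1-\e^{-2/n}}\le8K^2n\,\|f\|_{(\rho)}^2 .
\]
Taking the supremum over $f$, we get $\sum_{k\le p}(|w|/\rho)^{2k}\le8K^2n$. If $|w|>\rho$, it follows that $(|w|/\rho)^p\le16K^2n/p$. Since $p\approx n$, we obtain $|w|\le\rho+O(1/n)$.
\end{proof}

\subsection{Sufficient condition}

\begin{lemma}\label{block}
Assume \eqref{schwarz2}. Then $\|f\circ\phi\|_\gamma\lesssim\|f\|_\gamma$, uniformly for $n\ge1$ and $f$ with spectrum in $[n,2n]$.
\end{lemma}
\begin{proof}
Let $w_k=\gamma_n\rho_n^{2(k-n)}$ for $k\le n$, and $w_k=\gamma_k$ for $k\ge n$. Then $w\ge\gamma$ and $1\le w_{k+1}/w_k\le\rho_n^2$. The map $g\mapsto(S_{2n}g)\circ\phi_n$ has a finite matrix. By \eqref{little}, \eqref{tail} and \eqref{schwarz2}, its norms for $\|\cdot\|_{(1)}$ and $\|\cdot\|_{(\rho_n)}$ are bounded in $n$. By Lemma~\ref{interp}, there is $K$, independent of $n$, with
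\[
\|g\circ\phi_n\|_\gamma\le\|g\circ\phi_n\|_w\le K\|g\|_w\qquad(\deg g\le2n).
\]
The sequence $w$ is non-decreasing and equals $\gamma$ on the spectrum of $f$. Hence $\|f^{(l)}\|_w\le(2n)^l\|f\|_\gamma$. Taylor's formula and \eqref{tail} now give
\[
\|f\circ\phi\|_\gamma\le\sum_{l\ge0}\frac1{l!}\,\big\|(\phi-\phi_n)^l\,(f^{(l)}\circ\phi_n)\big\|_\gamma\le K\e^{2B}\|f\|_\gamma .\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{B}]
Assume \eqref{schwarz2}, and let $H_\sigma$ be the space with weight $(n+1)^\sigma\gamma_n$. We must prove that $C_\phi$ is bounded on $H_s$.

Suppose first that $\sigma<0$. Cut the indices into dyadic blocks. By Lemma~\ref{block}, the block of the matrix in position $(i,j)$ has norm $\lesssim2^{\sigma(i-j)/2}$ on $H_\sigma$. So, for every $d_0$, the block diagonals with $i-j\ge-d_0$ have summable norms. For $d_0$ large, the remaining part is Hilbert--Schmidt by Lemma~\ref{far}. Hence $C_\phi$ is bounded on $H_\sigma$.

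Next, we claim that $\phi'$ is a multiplier of $H_\sigma$ for every $\sigma\le s-2$. Put $\kappa=(s-2)/2>1/2$. For $g\in H_\sigma$, let $u_k=|\hat{\phi'}(k)|\sqrt{\gamma_k}$ and $v_l=|\hat g(l)|(l+1)^{\sigma/2}\sqrt{\gamma_l}$. Both $((k+1)^\kappa u_k)$ and $(v_l)$ are in $\ell^2$. We have
\[
\frac{(k+l+1)^{\sigma/2}\sqrt{\gamma_{k+l}}}{(l+1)^{\sigma/2}\sqrt{\gamma_k\gamma_l}}\lesssim1+\frac{(k+1)^\kappa}{(l+1)^\kappa} .
\]
Young's inequality then gives
\[
\|\phi'g\|_{H_\sigma}\lesssim\|u\|_{\ell^1}\|v\|_{\ell^2}+\|(k+1)^\kappa u_k\|_{\ell^2}\|(l+1)^{-\kappa}v_l\|_{\ell^1}\lesssim\|g\|_{H_\sigma},
\]
which proves the claim.

Finally, $\|F\|_{H_{\sigma+2}}\approx|F(0)|+\|F'\|_{H_\sigma}$ and $(f\circ\phi)'=\phi'\,(f'\circ\phi)$. Thus, for $\sigma\le s-2$, boundedness on $H_\sigma$ implies boundedness on $H_{\sigma+2}$. Starting from $\sigma=s-2k<0$, we reach $H_s$ in $k$ steps.
\end{proof}

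\section{Boundedness on automorphism invariant spaces}\label{inv}

\subsection{Carleson measures}

In this subsection, $\gamma$ is any slowly oscillating weight. Fix an integer $L\ge1$ such that $\gamma_m/\gamma_n\lesssim\max(m/n,n/m)^{L-1}$ for $m,n\ge1$. A positive measure $\sigma$ on $\D$ is a \emph{$\gamma$-box measure} if $\sigma(S(I))\lesssim|I|\,\gamma[\,|I|\,]$ for all arcs $I$.

Angles are taken in $[-\pi,\pi]$. Let $p_t(x)=t/(t+|x|)^2$. For $w=r\e^{i\theta}\in\D$ and $j\ge0$, put
\begin{gather*}
q_j(w)=\max(1,2^j\delta(w)),\qquad P_j(w,x)=p_{2^{-j}q_j(w)}(\theta-x),\\
e_j(w)=\min\big(2^j\delta(w),(2^j\delta(w))^{-L}\big).
\end{gather*}
We call a sequence of kernels $D_j(w,x)$ \emph{negligible} if $|D_j(w,x)|\lesssim e_j(w)P_j(w,x)$.

\begin{lemma}\label{negl}
Let $\sigma$ be a $\gamma$-box measure and let $(D_j)$ be negligible. Then
\[
\Big\|\sum_j\int D_j(\cdot,x)u_j(x)\,dx\Big\|_{L^2(\sigma)}^2\lesssim\sum_j\gamma_{2^j}\|u_j\|_{L^2(dx)}^2
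\]
and, by duality,
\[
\sum_j\frac1{\gamma_{2^j}}\int\Big|\int D_j(w,x)h(w)\,d\sigma(w)\Big|^2dx\lesssim\|h\|_{L^2(\sigma)}^2 .
\]
\end{lemma}
\begin{proof}
The set $\{\delta\le2^{-i}\}$ is the union of $2^i$ boxes of size $2^{-i}$. Summing over these boxes gives $\int_{\{\delta\le2^{-i}\}}p_{2^{-i}}(\theta-x)\,d\sigma\lesssim\gamma_{2^i}$. Splitting according to the size of $q_j$, we deduce that
\begin{equation}\label{star}
\int q_j^{-L}P_j(\cdot,x)\,d\sigma\lesssim\sum_{i\le j}2^{-(j-i)L}\gamma_{2^i}\lesssim\gamma_{2^j} .
\end{equation}
Also $\int P_j(w,x)\,dx\le2$ and $\sum_je_j^2q_j^L\lesssim1$. By the Cauchy--Schwarz inequality,
\[
\Big|\sum_j\int D_j(w,x)u_j(x)\,dx\Big|^2\lesssim\sum_j\int q_j(w)^{-L}P_j(w,x)|u_j(x)|^2\,dx .
\]
We integrate in $w$ and use \eqref{star}.
\end{proof}

\begin{lemma}\label{deriv}
If $\sigma$ is a $\gamma$-box measure and $m\ge1$, then $\int|\delta^mg^{(m)}|^2\,d\sigma\lesssim\|g\|_\gamma^2$.
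\end{lemma}
\begin{proof}
Let $\chi$ be smooth, supported in $[1/2,4]$ and equal to $1$ on $[1,2]$. Put $V_j(w)=\sum_n\chi(2^{-j}n)w^n$. If $g_j$ is the part of $g$ with spectrum in $[2^j,2^{j+1})$, then
\[
g_j(w)=\frac1{2\pi}\int V_j(w\e^{-ix})\,g_j(\e^{ix})\,dx .
\]
The Fourier coefficients of $\theta\mapsto V_j^{(m)}(r\e^{i\theta})$ are $O(2^{jm}\e^{-c2^j\delta})$ for some $c>0$. Their second differences satisfy the same bound multiplied by $4^{-j}q_j^2$. Two summations by parts give
\[
|\delta^mV_j^{(m)}(w)|\lesssim(2^j\delta)^m\,q_j^2\,\e^{-c2^j\delta}\,p_{2^{-j}}(\theta).
\]
Since $p_{2^{-j}}(\theta)\le q_jP_j(w,0)$ and $m\ge1$, the kernels $\delta^m\e^{-imx}V_j^{(m)}(w\e^{-ix})$ are negligible. Lemma~\ref{negl} applies with $u_j(x)=g_j(\e^{ix})$.
\end{proof}

For $m=0$ a stronger condition is needed. For Dirichlet-type spaces, testing conditions of the following kind are due to Kerman and Sawyer \cite{KS}, Arcozzi, Rochberg and Sawyer \cite{ARS}, and Tchoundja \cite{Tch}. Here no positivity of the reproducing kernel is available. We reduce to a well localized operator, and then follow the scheme of Nazarov, Treil and Volberg \cite{NTV}.

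\begin{proposition}\label{carleson}
Let $\sigma$ be a finite positive measure on $\D$, and put
\[
\mathcal E(h)=\sum_{n\ge0}\frac1{\gamma_n}\Big|\int w^nh(w)\,d\sigma(w)\Big|^2 .
\]
Then $\int|g|^2d\sigma\lesssim\|g\|_\gamma^2$ for all $g$ if and only if $\mathcal E(\ind_{S(I)})\lesssim\sigma(S(I))$ for all arcs $I$. In that case, $\sigma$ is a $\gamma$-box measure.
\end{proposition}
\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(\sigma)$. By duality, the embedding means that $\mathcal E(h)\lesssim\|h\|^2$ for all real $h$. So the test is necessary. Assume that it holds.

For $n\le1/(10|I|)$ we have $|\int_{S(I)}w^nd\sigma|\ge\frac12\sigma(S(I))$. For small arcs, keep only the terms of $\mathcal E(\ind_{S(I)})$ with $1/20\le n|I|\le1/10$. This gives the box condition, which is trivial for large arcs.
\smallskip

\emph{Step 1: localization.} Let $\eta=\chi_0^{(L)}$, where $\chi_0\ge0$ is smooth, even, non-zero and supported in $[-1/2,1/2]$. The Fourier transform $\hat\eta$ decays rapidly, is $O(|\xi|^L)$ at $0$, and has no zero for $0<|\xi|\le2$. Therefore
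\[
\sum_{j\ge0}|\hat\eta(2^{-j}n)|^2/\gamma_{2^j}\approx1/\gamma_{|n|}\qquad(n\ne0).
\]
Let $E_j$ be the Poisson integral of $\eta_j(\theta)=2^j\eta(2^j\theta)$. For real $h$, Parseval's formula gives
\begin{equation}\label{pars}
\mathcal E(h)\approx\Big|\int h\,d\sigma\Big|^2+\sum_j\frac1{\gamma_{2^j}}\int\Big|\int E_j(w\e^{-ix})h(w)\,d\sigma(w)\Big|^2dx .
\end{equation}
Put $G_j(w)=\eta_j(\theta)\ind_{\{\delta(w)<2^{-j}\}}$. The kernels $(E_j-G_j)(w\e^{-ix})$ are negligible, as we see in three cases.
\begin{itemize}
\item If $\delta<2^{-j}$ and $|\theta|\le2^{-j}$, then $|E_j-G_j|\lesssim\sum_n|\hat\eta(2^{-j}n)|\,|n|\,\delta\lesssim4^j\delta$.
\item If $\delta<2^{-j}$ and $|\theta|>2^{-j}$, then $G_j=0$, and the size of the Poisson kernel gives $|E_j|\lesssim\delta/\theta^2$.
\item If $\delta\ge2^{-j}$, then $G_j=0$. The $L$-th angular derivative of the Poisson kernel is $O(\delta^{-L}p_\delta)$. So $L$ integrations by parts give $|E_j|\lesssim(2^j\delta)^{-L}p_\delta(\theta)$.
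\end{itemize}
Let $\mathcal G(h)$ be the last sum in \eqref{pars}, with $G_j$ in place of $E_j$. By Lemma~\ref{negl},
\[
\mathcal E(h)+\|h\|^2\approx\mathcal G(h)+\|h\|^2 .
\]
Thus $\mathcal G(\ind_{S(I)})\lesssim\sigma(S(I))$, and we have to prove that $\mathcal G(h)\lesssim\|h\|^2$.
\smallskip

\emph{Step 2: the averages.} There are two systems of half-open dyadic arcs such that every arc $I$ lies in an arc $J$ of one of them, with $|J|\le6|I|$ (see \cite{Mei}). For each $(j,x)$, we can thus choose measurably such an arc $J=J(j,x)$, containing $\e^{ix}$, with $2^{-j}\le|J|\le6\cdot2^{-j}$, and such that $G_{j,x}(w)=G_j(w\e^{-ix})$ vanishes outside $S(J)$. We treat the two systems separately.

Let $h_J$ be the $\sigma$-mean of $h$ on $S(J)$, or $0$ if this box is null. We split
\begin{equation}\label{split}
\int G_{j,x}h\,d\sigma=h_J\int G_{j,x}\,d\sigma+\int G_{j,x}(h-h_J)\,d\sigma .
\end{equation}
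The first term contributes $\sum_Ja_J|h_J|^2$, where
\[
a_J=\sum_j\frac1{\gamma_{2^j}}\int_{\{x:\,J(j,x)=J\}}\Big|\int G_{j,x}\,d\sigma\Big|^2dx .
\]
By the support property, $\sum_{J\subseteq J_0}a_J\le\mathcal G(\ind_{S(J_0)})\lesssim\sigma(S(J_0))$ for every dyadic $J_0$. The dyadic Carleson embedding theorem, which holds for an arbitrary measure, gives $\sum_Ja_J|h_J|^2\lesssim\|h\|^2$.
\smallskip

\emph{Step 3: the oscillations.} Let $J_\pm$ be the halves of $J$. Define $\Delta_Jh$ to be $h_{J_\pm}-h_J$ on $S(J_\pm)$, to be $h-h_J$ on the rest of $S(J)$, and to be $0$ elsewhere. These functions have mean zero and are orthogonal in $L^2(\sigma)$. Moreover,
\[
(h-h_J)\ind_{S(J)}=\sum_{J'\subseteq J}\Delta_{J'}h .
\]
The oscillation of $G_{j,x}$ on $S(J')$ is $O(4^j|J'|)$. So the square of the last term of \eqref{split} is at most a constant times
\begin{align*}
\Big(\sum_{J'\subseteq J}4^j|J'|\,\sigma(S(J'))^{1/2}\|\Delta_{J'}h\|\Big)^2
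&\le2\cdot16^j|J|\,\sigma(S(J))\sum_{J'\subseteq J}|J'|\,\|\Delta_{J'}h\|^2\\
&\lesssim\frac{\gamma_{2^j}}{|J|^2}\sum_{J'\subseteq J}|J'|\,\|\Delta_{J'}h\|^2 .
\end{align*}
A given $J$ occurs for at most three values of $j$, and only when $\e^{ix}\in J$. The total contribution to $\mathcal G(h)$ is therefore at most a constant times
\[
\sum_J\sum_{J'\subseteq J}\frac{|J'|}{|J|}\,\|\Delta_{J'}h\|^2\le2\|h\|^2 .\qedhere
\]
\end{proof}

\subsection{Necessary condition}

From now on $\beta$ is slowly oscillating, $N$ is admissible, and $\mu,\nu$ are given by \eqref{munu}. Splitting the integral at $t=1/n$, we see that
\[
\int_0^1(1-t)^{2(n-N)+1}\,t^{2N-1}\beta[t]\,dt\approx n^{-2N}\beta_n\qquad(n\ge N).
\]
Here admissibility controls the part $t<1/n$, and the decay of the first factor controls the other part. Consequently
\begin{equation}\label{norm}
\|F\|_\beta^2\approx\sum_{k<N}|\hat F(k)|^2+\int_\D|\delta^NF^{(N)}|^2\,d\omega .
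\end{equation}
Put $\beta^{(k)}_n=\beta_n/(n+1)^{2k}$. This weight is slowly oscillating, and $f\mapsto f^{(k)}$ maps $H^2(\beta)$ boundedly onto $H^2(\beta^{(k)})$. Condition \eqref{test1} says that $\nu$ is a $\beta^{(N)}$-box measure.

\begin{lemma}\label{boxes}
If $C_\phi$ is bounded on $H^2(\beta)$, then $\mu$ is a $\beta^{(1)}$-box measure and $\nu$ is a $\beta^{(N)}$-box measure.
\end{lemma}
\begin{proof}
By the chain rule, $\delta^N(f\circ\phi)^{(N)}=\sum_{k=1}^NB_k\,(f^{(k)}\circ\phi)$, where the $B_k$ do not depend on $f$. In particular $B_1=\delta^N\phi^{(N)}$ and $B_N=(\delta\phi')^N$.

Let $I$ be an arc with center $\zeta$. Put $a=(1-|I|/2)\zeta$ and $f_l(w)=|I|^l(1-\bar aw)^{-l}$. For each fixed, sufficiently large integer $l$,
\[
\|f_l\|_\beta^2\approx|I|^{2l}\sum_n(n+1)^{2l-2}|a|^{2n}\beta_n\lesssim|I|\,\beta[\,|I|\,] .
\]
With $X_k=\bar a^kB_k/(1-\bar a\phi)^k$, we have
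\[
\delta^N(f_l\circ\phi)^{(N)}=(f_l\circ\phi)\sum_{k=1}^Nl(l+1)\cdots(l+k-1)\,X_k .
\]
Use $N$ consecutive large values of $l$. The resulting matrix of coefficients is invertible, since a non-zero polynomial of degree at most $N$ which vanishes at $0$ cannot have $N$ other zeros. On $\phi^{-1}(S(I))$ we have $|1-\bar a\phi|\approx|I|$ and $|f_l\circ\phi|\approx1$. Solving for $X_k$ and using \eqref{norm}, we obtain
\[
\int_{\phi^{-1}(S(I))}|B_k|^2\,d\omega\lesssim|I|^{2k}\sum_l\|f_l\circ\phi\|_\beta^2\lesssim|I|^{2k+1}\beta[\,|I|\,] .
\]
The cases $k=1$ and $k=N$ are the two assertions.
\end{proof}

\subsection{Sufficient condition}

The next lemma is an analogue of Bony's paralinearization \cite{Bony}. Here, however, the estimate must be uniform over the unit ball of $H^2(\beta)$, where $f'$ may be unbounded. Let $\Pi f$ be the analytic function whose first $N$ Taylor coefficients vanish and which satisfies
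\[
(\Pi f)^{(N)}=\phi^{(N)}\,(f'\circ\phi).
\]

\begin{lemma}\label{para}
If $\mu$ is a $\beta^{(1)}$-box measure and $\nu$ is a $\beta^{(N)}$-box measure, then $C_\phi-\Pi$ is bounded on $H^2(\beta)$.
\end{lemma}
\begin{proof}
We compute the norm by \eqref{norm} with the admissible integer $Q=N^2$. Each Taylor coefficient of $f\circ\phi-\Pi f$ is a continuous linear form in $f$. The $Q$-th derivative of this function is a linear combination of products
\[
R=(f^{(k)}\circ\phi)\,\phi^{(i_1)}\cdots\phi^{(i_k)},\qquad k\ge2,\quad i_l\ge1,\quad i_1+\dots+i_k=Q .
\]
It suffices to prove that $\int|\delta^QR|^2d\omega\lesssim\|f\|_\beta^2$ for each of them.

Let $D(z)$ be the disk with center $z$ and radius $\delta(z)/2$. Let $U(z)$ and $V(z)$ be the area means over $D(z)$ of $|\delta^N\phi^{(N)}|^2$ and $|\delta\phi'|^{2N}$. By the Schwarz--Pick lemma,
\begin{equation}\label{pick}
|\phi(z')-\phi(z)|\lesssim\delta(\phi(z))\qquad(z'\in D(z)).
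\end{equation}
Cauchy's inequalities and subharmonicity then give
\[
|\delta^i\phi^{(i)}|\lesssim\delta\circ\phi\ \ \text{and}\ \ |\delta^i\phi^{(i)}|^{2N}\lesssim V\quad(i\ge1),
\qquad|\delta^i\phi^{(i)}|^2\lesssim U\quad(i\ge N).
\]

Let $\mu^*$ and $\nu^*$ be the images of $U\,d\omega$ and $V\,d\omega$ under $\phi$. If $\phi(z)\in S(I)$, then \eqref{pick} shows that $\phi(D(z))\subseteq S(I^*)$, where $I^*$ is a concentric arc with $|I^*|\approx|I|$. The density of $\omega$ is comparable to a constant on each $D(z)$. By Fubini's theorem, $\mu^*(S(I))\lesssim\mu(S(I^*))$ and $\nu^*(S(I))\lesssim\nu(S(I^*))$. So $\mu^*$ and $\nu^*$ satisfy the same box conditions as $\mu$ and $\nu$.

If $2\le k\le N$, then some $i_l$ is at least $N$. We estimate this factor with $U$ and the others with $\delta\circ\phi$. Lemma~\ref{deriv}, with $g=f'$, gives
\[
\int|\delta^QR|^2\,d\omega\lesssim\int|\delta^{k-1}f^{(k)}|^2\,d\mu^*\lesssim\|f'\|_{\beta^{(1)}}^2 .
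\]
If $k>N$, we estimate $N$ factors with $V$ and the others with $\delta\circ\phi$. The same lemma, with $g=f^{(N)}$, gives
\[
\int|\delta^QR|^2\,d\omega\lesssim\int|\delta^{k-N}f^{(k)}|^2\,d\nu^*\lesssim\|f^{(N)}\|_{\beta^{(N)}}^2 .
\]
Both bounds are $\lesssim\|f\|_\beta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By \eqref{norm}, $\mu$ is finite exactly when $\phi\in H^2(\beta)$, which we may assume. Also $\|\Pi f\|_\beta^2\approx\int|f'|^2d\mu$. By Proposition~\ref{carleson} with $\gamma=\beta^{(1)}$, the operator $\Pi$ is bounded if and only if \eqref{test2} holds, and $\mu$ is then a $\beta^{(1)}$-box measure.

If \eqref{test1} and \eqref{test2} hold, then $\Pi$ is bounded, and so is $C_\phi-\Pi$ by Lemma~\ref{para}. Conversely, let $C_\phi$ be bounded. Lemma~\ref{boxes} gives both box conditions, and in particular \eqref{test1}. By Lemma~\ref{para}, $\Pi$ is bounded, and \eqref{test2} follows.
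\end{proof}

\section{Some applications}\label{appl}

Hardy's logarithmico-exponential functions are those built from $x$ and real constants by arithmetic operations, $\exp$ and $\log$. This class is stable under differentiation, and its members are eventually monotone.

\begin{corollary}
Let $\beta_n=\e^{h(n)}$ for large $n$, where $h$ is logarithmico-exponential and $h(x)=o(x)$. After a change of finitely many terms of $\beta$, one of Theorems~\ref{A}, \ref{B} and~\ref{C} describes all the bounded composition operators on $H^2(\beta)$.
\end{corollary}
\begin{proof}
We have $h'\to0$, and $xh'(x)$ has a limit in $[-\infty,+\infty]$. If this limit is finite, $\beta$ is slowly oscillating. If it is $-\infty$, then $h'$ eventually increases to $0$, and $\beta$ is eventually log-convex. If it is $+\infty$, then $h'(x)-4/(x+1)$ eventually decreases to $0$, and $\beta_n/(n+1)^4$ is eventually log-concave.
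\end{proof}

For the weights $\exp(n^\alpha)$, the functions of $H^2(\beta)$ are smooth on $\overline\D$, and the criterion can be read on the circle.

\begin{theorem}
Let $\beta_n=\exp(n^\alpha)$ with $0<\alpha<1$, and let $\phi\in H^2(\beta)$ be a symbol.
\begin{itemize}
\item[$1)$] For $\alpha\le1/2$, $C_\phi$ is bounded if and only if $|\phi'|\le1+C(1-|\phi|)^\alpha$ on $\T$, for some $C$.
\item[$2)$] For $\alpha>1/2$, $C_\phi$ is bounded if and only if $\phi$ is a rotation, or $|\phi'|<1$ at every point of $\T$ where $|\phi|=1$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $t_n=\log r_n\sim\frac\alpha2n^{\alpha-1}$ and $q=1/(1-\alpha)$, so that $1/n\approx t_n^q$. For $k\le n$ we have $r_n^k\lesssim\exp(\alpha k^\alpha/2)$, whereas $|\hat\phi(k)|\lesssim\exp(-k^\alpha/2)$. Hence each derivative of $S_n\phi$ is bounded on $r_n\D$, uniformly in $n$. Also, each derivative of $\phi-S_n\phi$ is $O(1/n)$ on $\overline\D$.

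For $\zeta=\e^{i\theta}$, put $a=1-|\phi(\zeta)|^2$ and $d=\Re\big(\zeta\phi'(\zeta)\overline{\phi(\zeta)}\big)$. Uniformly in $\zeta$,
\begin{equation}\label{expand}
|S_n\phi(r_n\zeta)|^2-r_n^2=-a+2t_n(d-1)+O(t_n^2+t_n^q).
\end{equation}
By Julia's lemma, $d=|\phi'|>0$ on the compact set $\{a=0\}$. The imaginary part of $\zeta\phi'\bar\phi$ is $\frac12\partial_\theta a$, and this is $O(\sqrt a)$ because $a$ is smooth and non-negative. It follows that $|\phi'|=d+O(a)$ on $\T$.

$1)$ Here $q\le2$. By \eqref{expand}, condition \eqref{schwarz} means that $2t_n(d-1)\le a+Ct_n^q$ on $\T$ for all $n$. Choosing $t_n\approx a^{1/q}$, or letting $n\to\infty$ if $a=0$, we get $d\le1+C'a^\alpha$. The converse follows from Young's inequality. Since $|\phi'|=d+O(a)$, this proves $1)$.

$2)$ Here $q>2$. If $d<1$ on $\{a=0\}$, then by compactness \eqref{expand} is negative on $\T$ for large $n$, and $C_\phi$ is bounded.

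Conversely, \eqref{schwarz} forces $d\le1$ on $\{a=0\}$. Suppose that equality holds at some point. After rotations, $\phi(1)=\phi'(1)=1$. Write
\[
\log\phi(\e^u)=u+c_2u^2+c_3u^3+O(|u|^4)\qquad(\Re u\le0),
\]
and $H(u)=\Re(c_2u^2+c_3u^3)$. The inequality $|\phi|\le1$, and then \eqref{schwarz} together with Taylor's formula for $S_n\phi$, give
\[
H(iy)\le Cy^4,\qquad H(t_n+iy)\le Cy^4+o(t_n^2),
\]
uniformly for small real $y$. With $y=\kappa t_n$, the second inequality gives $\Re\big(c_2(1+i\kappa)^2\big)\le0$ for all real $\kappa$, so $c_2=0$. The first one then shows that $c_3$ is real. With $y=\kappa\sqrt{t_n}$, the second one gives $-3c_3\kappa^2\le C\kappa^4$, so $c_3\ge0$.

On the other hand, Julia's lemma gives $|\phi(x)|\ge x$ for $0<x<1$, so $c_3\le0$. Thus $\phi(z)=z+O(|z-1|^4)$ as $z\to1$. By the theorem of Burns and Krantz \cite{BK}, the only self-map of $\D$ with this property is the identity.
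\end{proof}

Our last example shows that Theorem~\ref{B} fails for $s=3$. It also shows that \eqref{test2} cannot be replaced by the box condition on $\mu$ in Theorem~\ref{C}.

\begin{proposition}
Let $\beta_n=(n+1)^3$ and $N=2$. There is a symbol $\phi\in H^2(\beta)$ which satisfies \eqref{schwarz} and the two box conditions of Lemma~\ref{boxes}, and for which $C_\phi$ is unbounded.
\end{proposition}
\begin{proof}
Let $n_0=1$. For $j\ge1$, let $k_j=2^{8^j}$, $n_j=2k_jn_{j-1}$ and $c_j=2^{-j}/n_j$. Put
\[
g_j(z)=\frac1{n_j}\sum_{n_j\le n<2n_j}z^n,\qquad
\phi(z)=\Big(1-\sum_{j\ge1}c_j\Big)z+\sum_{j\ge1}c_jg_j(z).
\]
The coefficients of $\phi$ are non-negative with sum $1$, so $\phi$ is a symbol. Since $\|c_jg_j\|_\beta\approx2^{-j}$, we have $\phi\in H^2(\beta)$. Thus $\mu$ is finite, which is its box condition in this case. Next, $\sum n\hat\phi(n)<\infty$. This gives \eqref{schwarz}, because $r_n=1+O(1/n)$, and it shows that $\phi'$ is bounded. Hence $\nu(S(I))\lesssim A(\phi^{-1}(S(I)))\lesssim|I|^2$, by the boundedness of $C_\phi$ on the Bergman space. This is \eqref{test1}.

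Let $f(z)=\sum_{k=1}^{k_j}z^k/k^2$, so that $\|f\|_\beta^2\approx\log k_j$. The polynomial $\psi=S_{n_j-1}\phi$ has degree less than $2n_{j-1}$, and $\psi(1)\ge1-1/n_j$. The coefficients of $f\circ\phi$ dominate those of $F=c_jg_j\,(f'\circ\psi)$. The spectrum of $F$ lies in $[n_j,3n_j]$, and $F(1)\gtrsim c_j\log k_j$. By the Cauchy--Schwarz inequality,
\[
\|f\circ\phi\|_\beta^2\gtrsim n_j^2F(1)^2\gtrsim4^{-j}(\log k_j)^2\gtrsim2^j\|f\|_\beta^2 .\qedhere
\]
\end{proof}

\noindent{\bf Remark.} This example contradicts a statement in Section~2.3 of the arXiv version of \cite{LLQR2}, according to which $\phi\in H^2(\beta)$ suffices when $\beta$ is slowly oscillating and $\sum1/\beta_n<\infty$. The argument given there takes the spectrum of $\phi$ to be $\overline{\phi(\D)}$ in an algebra of functions that are analytic on a larger disk.

\end{document}
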